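\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\newcommand{\cG}{\mathcal{G}}
\begin{document}
\title{Stability under a point-like scatterer characterizes random matrix statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point-like scatterer is known to preserve the level statistics of a
Hamiltonian whose levels and wavefunctions follow random matrix theory. We
prove two converses, for an infinite stationary spectrum and a single coupling
strength. First, suppose only that the wavefunction intensities at the
scatterer are identically distributed and independent of one another and of
the levels, both before and after the perturbation. Then, apart from the
equally spaced spectrum, the levels form the $\Sine$ process for some $\beta>0$
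and the intensities have the Porter-Thomas law with the same $\beta$. Second,
among intensity laws of finite variance, the Porter-Thomas law is the only one
for which $\Sine$ level statistics survive the perturbation.
\end{abstract}
\maketitle

The random matrix theory (RMT) of a chaotic quantum system makes three
statements. The levels repel like the charges of a logarithmic gas
\cite{bgs}. The intensities of the wavefunctions at a given point follow the
Porter-Thomas law \cite{pt,berry}. Finally, these intensities are independent
of one another and of the levels. The first two statements are detailed
predictions, while the third only says that certain correlations are absent.
We show that the third, if it holds both before and after a point-like
scatterer is inserted, essentially forces the other two.

The scatterer is described by the rank-one perturbation
\begin{equation}\label{H}
H=H_0+\lambda|v\rangle\langle v| .
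\end{equation}
Let $\epsilon_k$ be the levels of $H_0$ and let
$w_k\propto|\langle\varphi_k|v\rangle|^2$ be the intensities of its
eigenfunctions. We work with the unfolded spectrum, an infinite sequence in
which the mean spacing and the mean intensity equal one. The levels $\omega_j$
of $H$ are the roots of
\begin{equation}\label{sec}
F(\omega)=h,\qquad
F(z)=\lim_{R\to\infty}\sum_{|\epsilon_k|\le R}\frac{w_k}{\epsilon_k-z},
\end{equation}
where the real constant $h$ is $-1/\lambda$, rescaled and shifted by the
contribution of remote levels. There is one root between any two consecutive
$\epsilon_k$. The intensities of the new eigenfunctions are proportional to
$1/F'(\omega_j)$, and we normalize them as
\begin{equation}\label{wt}
\tilde w_j=c/F'(\omega_j),\qquad c=h^2+\pi^2 .
\end{equation}
In RMT the levels form the $\Sine$ process, the unit-density bulk limit of the
Gaussian and circular $\beta$ ensembles \cite{vv,ks,nak}, and the intensities
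have the law
\begin{equation}\label{PT}
d\nu_\beta(w)=\frac{\theta^\theta}{\Gamma(\theta)}\,w^{\theta-1}e^{-\theta w}dw,
\qquad \theta=\beta/2 .
\end{equation}

Starting from a formula of Aleiner and Matveev \cite{am}, Bogomolny, Leboeuf
and Schmit \cite{bls} proved that under these two hypotheses the new levels are
distributed like the old ones, for $\beta=1,2$. They also found the
semiclassical cancellation behind this invariance. Sieber \cite{sie} obtained
related cancellations and read them as evidence that chaotic systems obey RMT.
The invariance has since been extended to all $\beta$ \cite{fr,kn} and, by
Najnudel and Vir\'ag \cite{nv}, to the infinite spectrum. Valk\'o and Vir\'ag
\cite{vv2} showed that the spectral weights of the operator underlying $\Sine$
are independent Gamma variables. All these works start from RMT. The
characterizations of $\Sine$ by its free energy \cite{ehl}, its loop equations
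\cite{bh} or its Gibbs property \cite{ass,cl} likewise take the logarithmic
interaction and the value of $\beta$ as given. Here we ask whether any other
statistics are stable under the scatterer.

Our assumptions are the following. The set $\Lambda=\{\epsilon_k\}$ is a
translation-invariant simple point process, and the number of levels in $[0,L]$
is almost surely $L+o(L)$. We call a spectrum \emph{independently marked} if,
given the levels, the intensities are independent positive variables with a
common fixed law. The spectrum of $H_0$ is assumed independently marked, with a
law $\nu$ of mean one. For any fixed $h\in\R$ we prove two statements.

\medskip
\noindent(A) \emph{The spectrum $(\omega_j,\tilde w_j)$ of $H$ is independently
marked if and only if either $\Lambda$ is $\Sine$ and $\nu=\nu_\beta$ for some
$\beta\in(0,\infty)$, or $\Lambda$ is a uniformly shifted copy of $\mathbb Z$
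and all $w_k=1$. In both cases $(\omega_j,\tilde w_j)$ has the same law as
$(\epsilon_k,w_k)$.}

\medskip
\noindent(B) \emph{Let $\Lambda$ be $\Sine$ and let $\nu$ have finite variance.
The levels $\omega_j$ form a $\Sine$ process if and only if $\nu=\nu_\beta$.}
\medskip

\noindent The new content lies in the ``only if'' parts. Statement (B) turns the
theorem of Refs.~\cite{bls,nv} into a necessary and sufficient condition. In (A)
neither law is prescribed, and no density or higher moment is assumed. Thus the
level repulsion, the law (\ref{PT}) and the relation between their exponents
are all conclusions. The statement is in the spirit of Lukacs'
characterization of the Gamma law by an independence property \cite{luk}.

We begin with some elementary facts. Write $z=x+iy$ with $y>0$. For a stationary
weighted point measure of finite intensity, the limit in Eq.~(\ref{sec}) exists
almost surely and is a meromorphic function, covariant under translations
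\cite{cot,nn}. It is a Herglotz function, that is, $\im F>0$ for $y>0$. Such a
function is determined by its boundary measure up to a term $a+bz$, and
convergence of the functions implies vague convergence of the measures. By the
Schwarz-Pick lemma,
\begin{equation}\label{SP}
|F'(z)|\le \im F(z)/y,\qquad |F(x+iy)|\le|F(x+i)|/y\quad(y\le1).
\end{equation}
As $y\to\infty$, the law of large numbers gives $\im F(iy)\to\pi$ and Abel
summation gives $\re F(iy)\to0$. By Vitali's theorem, $F(Lz)\to i\pi$ locally
uniformly as $L\to\infty$. The same facts hold for the sums $s(z)$ and
$\tilde s(z)$ taken with unit weights over the $\epsilon_k$ and over the
$\omega_j$.

The M\"obius map $T\zeta=-h+c/(h-\zeta)$ is a nontrivial rotation of the upper
half-plane about $i\pi$. The Herglotz function $\tilde F=TF$ has poles
$\omega_j$ and weights $\tilde w_j$, and it tends to $i\pi$. It is therefore the
sum (\ref{sec}) built from the new spectrum, whose mean intensity is one. With
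$G=F-h$ and $\tilde G=\tilde F+h$ we have
\begin{equation}\label{id}
G\tilde G=-c,\qquad F-\tilde F=\frac{F^2+\pi^2}{G},\qquad
\tilde s=s-\frac{G'}{G}.
\end{equation}
The last identity is the derivative of the Herglotz representation of $\log G$,
whose imaginary part is $\pi$ between each $\epsilon_k$ and the next $\omega_j$
and vanishes elsewhere on $\R$. The first identity shows that the old spectrum
is recovered from the new one by replacing $h$ with $-h$.

We first check the ``if'' parts, following the argument of Ref.~\cite{nv} and
keeping track of the intensities. Take the circular $\beta$ ensemble on a circle
of length $N$, with independent Dirichlet$(\theta,\dots,\theta)$ weights
$w_k/N$. Put $F_N=(\pi/N)\sum_kw_k\cot[\pi(\epsilon_k-z)/N]$ and
$S_N=(F_N-i\pi)/(F_N+i\pi)$. The Verblunsky coefficients of this measure are
independent and rotation invariant \cite{kn}, so $e^{i\alpha}S_N$ has the same
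law as $S_N$. Since $|S_N|\le1$, a subsequence converges in law to an analytic
function $S$ with the same invariance. In particular $S\not\equiv1$ almost
surely.

The periodically extended measures converge to $\Sine$ with independent marks of
law $\nu_\beta$ \cite{ks}. Hence $i\pi(1+S)/(1-S)=a+bz+F$, where $F$ is the sum
(\ref{sec}) for this limit and $a$, $b$ are real random variables. The limit of
$S(iy)$ as $y\to\infty$ has a rotation-invariant law and lies on the circle with
diameter $[0,1]$. It must therefore vanish, which means $a=b=0$. As $T$ acts on
$S$ by a rotation, $\tilde F$ has the law of $F$. For the equally spaced
spectrum $F'=F^2+\pi^2$, so that all $\tilde w_j=1$ and the levels are rigidly
shifted.

We now prove the converse in (A). Suppose that the new spectrum is independently
marked, with law $\tilde\nu$. The first step is to determine $\nu$ and
$\tilde\nu$, by computing the probability of one large fluctuation from both
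spectra. Gamboa, Nagel and Rouault \cite{gnr} used such a double computation to
derive Szeg\H o-type sum rules from known ensembles (see also \cite{bsz}). Here
the ensemble is unknown, and the sum rule will determine it.

Let $\ell(t)=\log\int e^{tw}d\nu$ and $I(m)=\sup_t[tm-\ell(t)]$, and define
$\tilde\ell$, $\tilde I$ in the same way from $\tilde\nu$. Let $\mathcal A$ be
the set of functions $f(z)=p(e^{iz})$, where $p$ is holomorphic with $\im p>0$
near the closed unit disc and $p(0)=i\pi$. Both $T$ and $T^{-1}$ preserve
$\mathcal A$. Put $m_f(x)=\im f(x)/\pi$, and let $\langle\cdot\rangle$ be the
mean over a period, so that $\langle m_f\rangle=1$. We claim that
\begin{equation}\label{rule}
\langle I(m_f)\rangle=\langle\tilde I(m_{Tf})\rangle
\qquad\text{for all } f\in\mathcal A .
\end{equation}
By the symmetry between the two spectra, it suffices to prove ``$\ge$'' when the
left side is finite.

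Fix $R$ and put
\[
f_R(z)=i\pi+\int_{-R}^R\frac{m_f(x)-1}{x-z}\,dx .
\]
Divide $[-RL,RL]$ into $n$ equal cells. Require that in each cell the average of
the $w_k$ be within $1/n$ of the average of $m_f(\cdot/L)$. Condition on
$\Lambda$ and on the intensities outside $[-RL,RL]$. Cram\'er's lower bound,
which needs no moment assumption (\cite{dz}, Theorem 2.2.3), and the convexity
of $I$ show that this requirement has conditional probability at least
\begin{equation}\label{low}
\exp\Big[-L\int_{-R}^RI(m_f)\,dx-o(L)\Big].
\end{equation}
With probability tending to one, the data on which we conditioned are typical:
the levels have density close to one in every cell, and the outer part of the
sum $F(Lz)$ is close to $i\pi-\int_{-R}^R dx/(x-z)$. Letting $n$ grow slowly
with $L$, we obtain events $A_L$, of probability at least (\ref{low}), on which
$F(Lz)\to f_R(z)$ and the rescaled density of levels tends to one on $[-R,R]$.

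On $A_L$ we then have $\tilde F(Lz)\to Tf_R(z)$. Hence
$L^{-1}\sum_j\tilde w_j\delta_{\omega_j/L}$ converges on $(-R,R)$ to the measure
with the continuous density $\tilde m_R=\im Tf_R/\pi$. By interlacing, the
$\omega_j$ also have unit density there. Let $\phi$ be a step function with
compact support in $(-R,R)$ and with $\tilde\ell(\phi)$ finite. Since the new
spectrum is independently marked,
\[
\E\exp\sum_j\big[\phi(\omega_j/L)\tilde w_j-\tilde\ell(\phi(\omega_j/L))\big]=1 .
\]
Restricting this expectation to $A_L$ and letting $L\to\infty$ gives
\[
\int[\phi\,\tilde m_R-\tilde\ell(\phi)]\,dx\le\int_{-R}^RI(m_f)\,dx .
\]
The difference $f-f_R$ is the Cauchy integral of $m_f-1$ over $|x|>R$. As
$m_f-1$ has a bounded primitive, $f-f_R$ and $\tilde m_R-m_{Tf}$ are
$O(R^{-1/2})$ for $|x|\le R-\sqrt R$. Take for $\phi$ a periodic step function
cut off to this range, divide by $2R$, and let $R\to\infty$. The result is
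$\langle\phi\,m_{Tf}-\tilde\ell(\phi)\rangle\le\langle I(m_f)\rangle$. The
supremum over $\phi$ proves Eq.~(\ref{rule}).

To solve Eq.~(\ref{rule}), note that $I$ is finite near $m=1$ unless
$\nu=\delta_1$, in which case it is infinite for all $m\ne1$. The choice
$f=i\pi+ae^{iz}$ with small $a$ shows that $\nu$ and $\tilde\nu$ are either both
degenerate or both nondegenerate. If they are degenerate, then $F=s$ and
$\tilde F=\tilde s$, and Eq.~(\ref{id}) gives $F'=F^2+\pi^2$. Thus
$F=-\pi\cot\pi(z-x_0)$, which is the equally spaced spectrum.

Otherwise, put $m=\im\zeta/\pi$ and $\tilde m=\im T\zeta/\pi$. The function
$\Psi(\zeta)=I(m)-\tilde I(\tilde m)$ is continuous on some disc
$|\zeta-i\pi|<3\delta$ in the upper half-plane. Apply Eq.~(\ref{rule}) to
$f=i\pi+ae^{iz}+e^{inz}q(e^{iz})$, where $0<a<\delta$ and $q$ is a polynomial
bounded by $\delta$ on the unit circle. As $n\to\infty$ we obtain
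\[
\int_0^{2\pi}\!\!\int_0^{2\pi}\Psi\big(i\pi+ae^{ix}+r(x)e^{it}\big)\,dt\,dx=0,
\qquad r(x)=|q(e^{ix})| .
\]
Every continuous periodic function $0\le r(x)<\delta$ is a uniform limit of such
moduli. By dominated convergence we may also take $r(x)$ constant on an
arbitrary arc and zero elsewhere. Subtracting the case $r=0$ and shrinking the
arc shows that $\Psi$ has the mean value property near $i\pi$. Hence $\Psi$ is
harmonic there.

The sets $\{m\ge1\}$ and $\{\tilde m\ge1\}$ are a half-plane and a disc with
$i\pi$ on their boundaries, so they do not cover any neighborhood of $i\pi$. We
can therefore choose a small open set near $i\pi$ on which $m<1$, $\tilde m<1$
and $T'$ is not real. On this set $(m,\tilde m)$ are local coordinates.
Moreover $I$ is analytic, with $m=\ell'(t)$ and $I''(m)=1/\ell''(t)$ for some
$t<0$, and the same holds for $\tilde I$. Since $|T'|=\tilde m/m$, the equation
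$\Delta\Psi=0$ reads
\[
m^2I''(m)=\tilde m^2\tilde I''(\tilde m).
\]
Both sides must equal a constant $\theta>0$. Thus $\ell''=\ell'^2/\theta$ on an
interval, and by analyticity for all $t<0$. With $\ell'(0^-)=1$ this gives
$\ell(t)=-\theta\log(1-t/\theta)$, and likewise for $\tilde\ell$. We conclude
that
\begin{equation}\label{gam}
\nu=\tilde\nu=\nu_\beta,\qquad\beta=2\theta .
\end{equation}

The second step is to show that the spectrum is rigid. Write $\delta s=s-i\pi$,
$\delta F=F-i\pi$ and $\xi=F-s=\sum_k(w_k-1)/(\epsilon_k-z)$, and similarly with
tildes. Let $\|\cdot\|_p$ be the $L^p$ norm over the randomness. By
Eq.~(\ref{gam}) and the Marcinkiewicz-Zygmund inequality,
$\E(|\xi|^p\,|\,\Lambda)\le C_p(\im s/y)^{p/2}$ for $p\ge2$. The same bound holds
for $\tilde\xi$ given the $\omega_j$. The ratio $|F+i\pi|/|G|$ is bounded below,
and $|G'/G|\le1/y$. Equation (\ref{id}) therefore gives
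\[
|\delta F|\le C|F-\tilde F|\le C(|\xi|+|\tilde\xi|+1/y).
\]
For $y\ge1/2$ it follows that
$\|\delta s\|_p\le C_py^{-1/2}(1+\|\im s\|_{p/2}^{1/2})$. Starting from
$\E\im s=\pi$ and doubling $p$ repeatedly, we find
\begin{equation}\label{weak}
\|\delta s\|_p+\|\delta F\|_p+\|\delta\tilde s\|_p+\|\delta\tilde F\|_p
\le C_p\,y^{-1/2}\qquad(y\ge1/2,\ p<\infty).
\end{equation}

This can be improved for $p=2$. Let $y\ge1$. Cauchy's estimate for $F'$ and the
identity $\tilde s-s=F'\tilde G/c$ give $\|\tilde s-s\|_2\le Cy^{-3/2}$. Also
\[
\delta\tilde F=\kappa\,\delta F+\frac{\delta F\,\delta\tilde F}{h-i\pi},
\qquad\kappa=\frac{h+i\pi}{h-i\pi}\ne1,
\]
and the last term has norm $O(1/y)$. Independence of the marks implies
$\E\,\overline{\delta s}\,\delta F=\|\delta s\|_2^2$, and similarly with tildes.
Hence
\[
\|\delta\tilde s\|_2^2=\E\,\overline{\delta\tilde s}\,\delta\tilde F
=\kappa\|\delta s\|_2^2+O(y^{-2}+\|\delta s\|_2/y).
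\]
The left side is $\|\delta s\|_2^2+O(y^{-2})$. Since $\kappa\neq1$,
\begin{equation}\label{strong}
\|\delta s(x+iy)\|_2\le C/y\qquad(y\ge1).
\end{equation}

Let $\mathcal N_L$ be the number of levels in $[0,L]$, with $L\ge2$. Deforming
the contour up to height $L$ gives
$\|\int_0^L\delta s(x+i)\,dx\|_2\le C\log L$. The quantity
$\pi^{-1}\int_0^L\im s(x+i)\,dx$ differs from $\mathcal N_L$ by at most
$C\sum_k\min\{(1+d_k)^{-1},Ld_k^{-2}\}$, where $d_k$ is the distance from
$\epsilon_k$ to $\{0,L\}$. The number of levels in $[x-1,x+1]$ is at most
$2\im s(x+i)$ and so has finite moments. The difference therefore also has norm
$O(\log L)$, and
\begin{equation}\label{var}
\E(\mathcal N_L-L)^2\le C\log^2(2+L)\qquad(L\ge1).
\end{equation}

The third step produces the logarithmic interaction. Let $O(\Lambda)$ be a real
observable that depends on finitely many sums $\sum_kg_i(\epsilon_k)$,
$g_i\in C_c^\infty(\R)$, through a smooth bounded function with bounded
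gradient. Write $\partial_l=\partial/\partial\epsilon_l$. Condition on the
$\omega_j$ and regard $\Phi=G(z)O$ as a function of the independent Gamma
variables $\tilde w_j$. It is smooth and bounded in each of them, because
$|G|\le c/\im\tilde F$. Integration by parts gives
$\E\,\tilde w_j\partial\Phi/\partial\tilde w_j=\theta\,\E(\tilde w_j-1)\Phi$.
Multiplying by $1/(\omega_j-z)$ and summing over $j$, we get
\begin{equation}\label{stein}
\E\,V\Phi=\theta\,\E\,\tilde\xi\,\Phi,\qquad
V=\sum_j\frac{\tilde w_j}{\omega_j-z}\frac{\partial}{\partial\tilde w_j}.
\end{equation}

The action of $V$ is explicit. We have $V\tilde G=\tilde G'$, hence $VG=G'$. The
$\epsilon_l$ are the zeros of $\tilde G$, and $\tilde G'(\epsilon_l)=c/w_l$.
Therefore
\[
V\epsilon_l=-\frac{w_l}{c}\sum_j\frac{\tilde w_j}{(\omega_j-z)(\omega_j-\epsilon_l)}
=-\frac{w_l}{c}\,\frac{\tilde G(z)}{z-\epsilon_l}
=\frac{w_l}{G(z)\,(z-\epsilon_l)} .
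\]
The summation leading to Eq.~(\ref{stein}) is legitimate. On the right, the
series for $\tilde\xi$ converges in $L^2$. On the left, the sums of absolute
values of the terms in $VG$ and $G\,V\epsilon_l$ are at most $\im F/y$ and
$(w_l\im F/y)^{1/2}$, the latter by the Cauchy-Schwarz inequality. Only levels in
a fixed bounded interval contribute, so these bounds are integrable by
Eqs.~(\ref{SP}) and (\ref{weak}).

By Eq.~(\ref{id}), $\tilde\xi G=-c-(s+h)G+G'$. Thus Eq.~(\ref{stein}) becomes
\[
\E\Big[G'O+\sum_l\frac{w_l\,\partial_lO}{z-\epsilon_l}\Big]
=\theta\,\E\big[(G'-c-(s+h)G)\,O\big].
\]
Both sides are now affine in the old intensities. Averaging over them at fixed
$\Lambda$ replaces $w_l$ by $1$ and $G$ by $s-h$. The coupling drops out, and
\begin{equation}\label{loop}
\E\Big[\big(\theta(s^2+\pi^2)+(1-\theta)s'\big)O
+\sum_l\frac{\partial_lO}{z-\epsilon_l}\Big]=0 .
\end{equation}
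This is the loop equation of the logarithmic gas \cite{bh}.

It remains to pass to the Gibbs property. The bracket in Eq.~(\ref{loop}) is
meromorphic, and its mean vanishes in both half-planes. Its polar part at
$\epsilon_l$ is
\[
\frac{O}{(z-\epsilon_l)^2}+\frac{\beta E_lO+\partial_lO}{z-\epsilon_l},
\qquad E_l=\sum_{k\ne l}\frac1{\epsilon_l-\epsilon_k},
\]
with the sum taken symmetrically. By Eqs.~(\ref{SP}) and (\ref{weak}), its $L^1$
norm is $O(y^{-2})$ near the real axis. Integrate it against $\bar\partial\hat g$,
where $\hat g$ is a compactly supported extension of $g\in C_c^\infty(\R)$ with
$\bar\partial\hat g=O(|y|^3)$. The Cauchy-Pompeiu formula and Fubini's theorem
give
\begin{equation}\label{ibp}
\E\sum_l\big[g(\epsilon_l)\,\partial_lO
+\big(g'(\epsilon_l)+\beta g(\epsilon_l)E_l\big)O\big]=0 .
\end{equation}

Let $J$ be a bounded open interval containing the support of $g$. Multiply $O$ by
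observables built from functions $g_i$ that are constant on this support. Such
observables generate the levels outside $J$ and the number $n$ of levels inside.
Hence Eq.~(\ref{ibp}) holds almost surely for the conditional law $\rho$ of the
ordered inner levels $x_1<\dots<x_n$, for a countable dense family of $g$ and
$O$. Take $O$ supported in a product of $n$ small disjoint intervals, with $g=1$
on the $l$th interval and $g=0$ on the others. This gives
$\partial_l\rho=\beta E_l\rho$ in the sense of distributions. The process is
simple and the ordered region is connected, so
\begin{equation}\label{dlr}
\rho\propto\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^n\ \lim_{R\to\infty}
\prod_{\epsilon_k\notin J,\ |\epsilon_k|\le R}|1-x_i/\epsilon_k|^\beta .
\end{equation}
These are the canonical Dobrushin-Lanford-Ruelle equations of Ref.~\cite{dhlm}.
Chabredier and Lebl\'e \cite{cl} proved that $\Sine$ is their only stationary
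solution of unit density that satisfies Eq.~(\ref{var}). (Uniqueness under a
finite-energy condition was first proved by Assiotis \cite{ass}.) This completes
the proof of (A).

We turn to (B), where nothing is assumed about the new intensities. Let $\Lambda$
be $\Sine$, and suppose that $\nu$, like $\nu_\beta$, yields $\Sine$ levels. We
show that $\nu$ and $\nu_\beta$ have the same moments, using Lindeberg's method
of replacing variables one at a time. The bounds (\ref{weak}) and (\ref{strong})
on $\delta s$ are available, since $\Sine$ with marks $\nu_\beta$ satisfies the
hypothesis under which they were derived.

Put $g_0=i\pi-h$, $\cG(z)=G(Lz)$, and
\[
X=L\re[g_0\,\delta s(iL)],\qquad
\tilde X=L\re[g_0\,\delta\tilde s(iL)]=X-\re[g_0\,\cG'(i)/\cG(i)] .
\]
By Eq.~(\ref{strong}), there is $\tau_0>0$ such that $|\E e^{i\tau X}|\ge1/2$ for
all $|\tau|\le\tau_0$ and $L\ge1$. Let $\chi$ be a smooth function equal to $0$
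below $1/2$ and to $1$ above $1$, and define
\[
Y=\chi(\im\cG(i))\,e^{i\tau\tilde X}.
\]
The cutoff changes the mean by $O(L^{-\infty})$, that is, by less than any power
of $L$. Indeed, $\im s(iL)\ge2$ except with probability $O(L^{-\infty})$, by
Eq.~(\ref{weak}). In that case $\im\cG(i)=\sum_kb_kw_k$ with $0<b_k\le1/L$ and
$\sum_kb_k\ge2$. By Chernoff's bound for positive variables, this sum is below
$1$ with probability at most $e^{-L/C}$. Since $\tilde X$ depends only on the new
levels, the means of $Y$ under $\nu$ and $\nu_\beta$ differ by $O(L^{-\infty})$.

Put $x_k=\epsilon_k/L$. Let $Y_k(u)$ be the value of $Y$ when $w_k=Lu$, the levels
closer to the origin than $\epsilon_k$ carry marks $\nu_\beta$, and the others
carry marks $\nu$. Then $\cG=\cG_k+u/(x_k-z)$, where $\cG_k$ does not depend on
$u$. For $j\geq1$ we have $\partial_u^j\log\cG=\pm(j-1)!\,[(x_k-z)\cG]^{-j}$. Also
$|\cG'(i)/\cG(i)|\le1$, and $|\cG(i)|\ge1/2$ wherever the cutoff is nonzero. Hence
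\begin{equation}\label{der}
|Y_k^{(j)}(u)|\le C_j(1+x_k^2)^{-j/2}\qquad(u\ge0).
\end{equation}
Now telescope the difference of the two means. The series converges because the
tail of the sum $\xi$ tends to zero in $L^2$. The two laws have the same mass and
the same mean, so
\begin{equation}\label{tel}
\int\Gamma_L(w/L)\,d(\nu-\nu_\beta)=O(L^{-\infty}),\qquad
\Gamma_L(u)=\frac1L\,\E\sum_k\big[Y_k(u)-Y_k(0)-uY_k'(0)\big].
\end{equation}
By Eq.~(\ref{der}), each derivative of $\Gamma_L$ of order $j\ge2$ is bounded
uniformly in $u$ and $L$. Taking the geometric mean of the first- and
second-order bounds on the bracket also gives $|\Gamma_L(u)|\le Cu^{3/2}$.

Given $\Lambda$, the variances of $\cG_k(i)$ and $\cG_k'(i)$ are at most
$C\im s(iL)/L$. Thus $\cG_k(i)\to g_0$ and $\cG_k'(i)\to0$ in conditional
probability, uniformly in $k$. Substituting these limits gives
$Y_k(u)\approx e^{i\tau X}e^{i\tau\psi(x_k,u)}$, with
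\[
\psi(x,u)=-\re\frac{u}{(x-i)(x-i+u/g_0)},\qquad
\psi_1(x)=\partial_u\psi(x,0)=\frac{1-x^2}{(1+x^2)^2}.
\]
Moreover $L^{-1}\sum_k\delta_{x_k}$ tends to Lebesgue measure. Dominated
convergence, justified by Eq.~(\ref{der}) for $j\ge2$, yields
\[
\frac{\Gamma_L(u)}{\E e^{i\tau X}}\longrightarrow
\int\big[e^{i\tau\psi(x,u)}-1-i\tau u\psi_1(x)\big]dx
\]
locally uniformly in $u\ge0$, together with all derivatives.

For $n\ge2$ put $\gamma=\tau_0/n$. The function $\sin^n(\gamma\psi)$ is a finite
combination of exponentials $e^{i\tau\psi}$ with $|\tau|\le\tau_0$, and it has no
constant or linear term in $\psi$. Let $K_{n,L}$ be the real part of the
corresponding combination of the functions
$\gamma^{-n}\Gamma_L/\E e^{i\tau X}$. It satisfies Eq.~(\ref{tel}) and the same
bounds as $\Gamma_L$, and it converges in the same sense to
\[
K_n(u)=\gamma^{-n}\int\sin^n[\gamma\psi(x,u)]\,dx=c_nu^n+O(u^{n+1}).
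\]
With $x=\tan t$, the leading coefficient is
\[
c_n=\int\psi_1^n\,dx=2^{1-n}\int_{-\pi/2}^{\pi/2}(\cos2t)^n(1+\cos2t)^{n-1}dt>0 .
\]
It is positive because odd powers of $\cos2t$ integrate to zero and at least one
even power occurs.

We proceed by induction on $r\ge2$. Suppose that the moments of $\nu$ of order
less than $r$ are finite and equal to those of $\nu_\beta$. Let $K^{[r]}$ denote
$K$ minus its Taylor polynomial of degree $r-1$ at $0$. Equation (\ref{tel}) then
also holds for $K_{n,L}^{[r]}$.

We first show that the $r$th moment of $\nu$ is finite. For $r=2$ this is
assumed. For $r\ge3$ put $M(u)=\min(u^r,u^{r-1})$. The convergence of the
derivatives and the bound $Cu^{3/2}$ imply
$|K_{n,L}^{[r]}-K_n^{[r]}|\le o(1)\,M$, uniformly in $u>0$. Consider
\[
Q=-K_{r-1}^{[r]}+AK_r^{[r]}+BK_{2r}^{[r]}
=c_{r-1}u^{r-1}-K_{r-1}+AK_r+BK_{2r}.
\]
The ratio $Q/M$ tends to $c_{r-1}>0$ as $u\to\infty$. If $A$ is large, it also has
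a positive limit as $u\to0$. Since $K_{2r}(u)>0$ for $u>0$, a large $B$ makes
$Q/M$ bounded below by a positive constant. For large $L$, the same combination
$Q_L$ of the $K^{[r]}_{n,L}$ therefore satisfies $M/C\le Q_L\le Cu^r$. Equation
(\ref{tel}) now gives $\int M(w/L)\,d\nu\le CL^{-r}$. Hence $\int_0^Lw^rd\nu\le C$
for all large $L$, and the moment is finite.

Finally, $L^rK_{r,L}^{[r]}(w/L)$ is bounded by $Cw^r$ and tends to $c_rw^r$.
Multiplying Eq.~(\ref{tel}) by $L^r$ gives
\[
c_r\int w^r\,d(\nu-\nu_\beta)=0 ,
\]
which closes the induction. The Gamma law is determined by its moments, so
$\nu=\nu_\beta$. This proves (B).

The same calculation measures the failure of the invariance. Suppose that the
first moment of $\nu$ that differs from the Porter-Thomas value is finite and has
order $r$. Then, for one of finitely many values of $\tau$, $\E e^{i\tau\tilde X}$
deviates from RMT at order $L^{1-r}$. Matching any finite number of moments is
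therefore not enough to preserve the level statistics.

Statement (A) has two immediate consequences. If the amplitudes of $H_0$ are real
(complex) Gaussian variables, as in Berry's random wave model \cite{berry}, then
independence before and after the perturbation forces the level statistics of the
Gaussian orthogonal (unitary) ensemble. On the other hand, if the levels are
neither of RMT type nor equally spaced, as in the Poisson model of the \v Seba
billiard \cite{seb}, the scatterer destroys the independence, whatever its
nonzero strength and whatever the law $\nu$.

These results concern the statistical model (\ref{sec}). We have not shown that
the eigenfunctions of any particular chaotic Hamiltonian have the required
independence. Nor do we claim that invariance of the levels alone, with both their
law and $\nu$ unspecified, implies RMT. Within the model, however, random matrix
statistics need not be postulated. Apart from the equally spaced spectrum, they
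are the only statistics for which intensities and levels can stay independent
when a scatterer is added.

\end{document}
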